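\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcW}{\mathcal W}
\newcommand{\olog}{\omega_{\log}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rspin}{\text{$r$-spin}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Kappa classes and the $A_{r-1}$-singularity]{Kappa classes in the extended $r$-spin theory and the miniversal deformation of the $A_{r-1}$-singularity}
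\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Moduli space of curves, Witten class, singularity, mirror symmetry}
\subjclass[2020]{14H10, 53D45}

\begin{abstract}
A theorem of A.~Buryak identifies the miniversal deformation of the $A_{r-1}$-singularity, written in the flat coordinates, with a derivative of the generating series of the extended $r$-spin intersection numbers. We prove it directly from the definitions. When the rank of the Witten bundle equals the dimension of the moduli space, a certain twist of the $r$-spin line bundle has no cohomology, and therefore the Chern character of the Witten bundle consists of kappa classes only. The derivative of the generating series then becomes a coefficient of a logarithm, and the theorem follows by a change of variable in a residue.
\end{abstract}

\maketitle

\section{Introduction}

The Landau--Ginzburg mirror symmetry for the polynomial $x^r$, $r\ge 2$, compares two Frobenius manifolds. The A-model is built from integrals of Witten's class over the moduli spaces of $r$-spin curves of genus $0$. The B-model is K.~Saito's structure on the space of polynomials
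$$
W_s(x)=x^r+s_{r-2}x^{r-2}+\ldots+s_1x+s_0.
$$
The two are isomorphic~\cite{JKV01a}, so the coefficients $s_i$ become functions $s_i(t_*)$ of the flat coordinates $t_0,\ldots,t_{r-2}$ of the A-model.

\bigskip

A.~Buryak found that these functions are themselves generating series of intersection numbers. One has to allow a marked point of twist $-1$, as in~\cite{JKV01b,BCT19}, which leads to a polynomial $\mcF^\ext(t_0,\ldots,t_{r-1})$ in one more variable. By~\cite[Theorem~3.1]{Bur20}, the derivative $\frac{\partial\mcF^\ext}{\partial t_{r-1}}$ turns into $W_s(x)$ when $t_{r-1}$ is replaced by a suitable multiple of $x$.

\bigskip

The proof in~\cite{Bur20} rests on~\cite[Section~4]{BCT19}, where topological recursion relations are used to match the extended theory, with descendents, with the wave function of the Gelfand--Dickey hierarchy. A second route goes through $r$-spin disks. A.~Buryak, E.~Clader and R.~J.~Tessler obtained a closed formula for the primary open $r$-spin numbers and related the open theory to the extended one~\cite[Theorems~1.2 and~1.3]{BCT24}. Taking this formula as an input, M.~Gross, T.~L.~Kelly and R.~J.~Tessler proved the open counterpart of Buryak's theorem, using oscillatory integrals and an identity for sums over set partitions~\cite{GKT24}. Both routes reach the intersection numbers indirectly, through recursions for a larger theory.

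\begin{question}
Can the theorem be read off from the Witten bundle itself?
\end{question}

In this note we show that it can. Let $L$ be the $r$-spin line bundle on a curve with marked points $p_0,\ldots,p_n$, where $p_0$ has twist $-1$. The key observation is that, if the rank of the Witten bundle $\mcW$ equals the dimension of the moduli space, then $L\otimes\olog(-p_0)$ has no cohomology on any curve, smooth or nodal. The Riemann--Roch formula for a finite map then gives
$$
\ch_d(\mcW)=\frac{\kappa_d}{(-r)^d\,d!},\qquad d\ge 1,
$$
whatever the individual twists are. This determines $\mcF^\ext$, and one residue finishes the proof. We do not use descendents, the factorization of Witten's class on the boundary, the WDVV equations, integrable hierarchies, disks, or any previously computed correlator.

\begin{remark}
Several ingredients are known. The values of the correlators in Lemma~\ref{lemma:correlators} are not new, see~\cite{BCT24} and~\cite[Section~4]{BB21}. The fact that a twist by $\olog$ changes the Chern character of the derived pushforward of an $r$-th root only by kappa classes is due to A.~Giacchetto, D.~Lewa\'nski and P.~Norbury~\cite[Theorem~4.1(i)]{GLN23}, who deduce it from A.~Chiodo's formula~\cite{Chi08b}. We prove the case we need without that formula. The positivity argument in Lemma~\ref{lemma:vanishing} is the usual one for roots of negative powers of $\olog$, and the induction in Lemma~\ref{lemma:correlators} is the one that computes the Euler characteristic of $\mathcal M_{0,n+1}$, see~\cite[Sections~2.2 and~3]{GLN23}. The final residue is the classical generating series of the Faber polynomials~\cite{Fab03}. When all the twists at $p_1,\ldots,p_n$ equal $r-1$, a different expression of the extended class through kappa classes was found by G.~Borot, S.~Ragni and P.~Rossi~\cite[Theorem~D]{BRR26}, by a reconstruction of Givental--Teleman type. We have not found Lemmas~\ref{lemma:vanishing} and~\ref{lemma:character} in the literature.
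\end{remark}

\subsection*{Plan of the paper}

Section~\ref{section:models} contains the definitions. In Section~\ref{section:main} we state Buryak's theorem, list the general facts that we use, and give the proof.

\section{The two models for the $A_{r-1}$-singularity}\label{section:models}

We keep the normalizations of~\cite{Bur20}. Throughout, $r\ge 2$ and $\theta_r:=e^{\frac{\pi i}{r}}$. Characteristic classes are taken with rational coefficients.

\subsection{A-model}

We refer to~\cite{Chi08a} and~\cite[Sections~2 and~3]{BCT19} for the following construction. Let $n\ge 2$ and let $0\le\alpha_1,\ldots,\alpha_n\le r-1$ be integers with $r\mid(1+\sum\alpha_i)$. The moduli space $\oM^{1/r}_{0;-1,\alpha_1,\ldots,\alpha_n}$ parameterizes stable orbifold curves $(C;p_0,\ldots,p_n)$ of genus~$0$ with an $r$-th root $L$ of the line bundle $\omega\left(p_0-\sum\alpha_ip_i\right)$. Here $\omega$ is the pullback of the dualizing sheaf of the coarse curve $|C|$. This moduli space is a smooth compact orbifold of dimension $n-2$, and the forgetful map
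$$
\st\colon\oM^{1/r}_{0;-1,\alpha_1,\ldots,\alpha_n}\to\oM_{0,n+1}
$$
is finite on the coarse moduli spaces and has degree $\frac1r$.

In the usual definition, $C$ has the isotropy group $\mbZ_r$ at the nodes and at the marked points. At the marked points this group acts trivially on $L$, so the orbifold structure there can be removed without changing the cohomology of $L$. We do so. Then the $p_i$ are ordinary smooth points, and $\omega$ is the dualizing sheaf of $C$.

Let $\pi\colon\mcC\to\oM^{1/r}_{0;-1,\alpha_1,\ldots,\alpha_n}$ be the universal curve, with the sections $p_0,\ldots,p_n$, and put $\olog:=\omega(p_0+\ldots+p_n)$. The universal root $\mcL$ satisfies
\begin{gather}\label{eq:root}
\mcL^{\otimes r}\cong\olog\Big(-\sum_{i=1}^n(\alpha_i+1)p_i\Big).
\end{gather}
One has $H^0(C,L)=0$ on every fiber, which allows one to define the Witten bundle
$$
\mcW:=(R^1\pi_*\mcL)^\vee,\qquad\rk\mcW=\frac{\sum\alpha_i-(r-1)}{r}.
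$$
The extended $r$-spin correlators and their generating series are
\begin{align*}
\Big\langle\tau_{-1}\prod_{i=1}^n\tau_{\alpha_i}\Big\rangle^{\rspin}&:=r\int_{\oM^{1/r}_{0;-1,\alpha_1,\ldots,\alpha_n}}e(\mcW),\\
\mcF^\ext(t_0,\ldots,t_{r-1})&:=\sum_{n\ge 2}\frac{1}{n!}\sum_{0\le\alpha_1,\ldots,\alpha_n\le r-1}\Big\langle\tau_{-1}\prod_{i=1}^n\tau_{\alpha_i}\Big\rangle^{\rspin}\prod_{i=1}^nt_{\alpha_i},
\end{align*}
where a correlator is set to zero if the divisibility condition fails. Thus a correlator can be non-zero only if $\rk\mcW=n-2$, that is, if
\begin{gather}\label{eq:dimension}
\sum_{i=1}^n(r-\alpha_i)=r+1.
\end{gather}
Note that~\eqref{eq:dimension} implies the divisibility condition.

\subsection{B-model}

Let $k=W_s(x)^{1/r}=x+O(x^{-1})$, a formal Laurent series in $x^{-1}$. The inverse series has the form
\begin{gather}\label{eq:inverse}
x(k)=k+\frac1r\sum_{\alpha=0}^{r-2}T^{\alpha+1}(s)\,k^{\alpha+1-r}+O(k^{-r}),
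\end{gather}
and this defines polynomials $T^1(s),\ldots,T^{r-1}(s)$. The flat coordinates that correspond to the variables of the A-model are
\begin{gather}\label{eq:flat}
t_\alpha=\theta_r^{r-\alpha}\,T^{\alpha+1}(s),\qquad 0\le\alpha\le r-2,
\end{gather}
see~\cite[Section~2.2]{Bur20}. If $s_i$ is given the weight $r-i$, then $T^{\alpha+1}$ is homogeneous of weight $r-\alpha$ with the linear part $-s_\alpha$. So the change of variables~\eqref{eq:flat} is triangular and has a polynomial inverse, denoted by $s_i(t_*)$. Formulas~\eqref{eq:inverse} and~\eqref{eq:flat} are all that we need from the B-model.

\section{The Witten bundle and the functions $s_i(t_*)$}\label{section:main}

We prove Buryak's theorem in the stronger form that is also obtained in~\cite{Bur20}.

\begin{theorem}\label{theorem:main}
Under the change of variables~\eqref{eq:flat},
\begin{gather}\label{eq:main}
\left.\frac{\partial\mcF^\ext}{\partial t_{r-1}}\right|_{t_{r-1}=-r\theta_ry}=W_s(y).
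\end{gather}
In particular,
$$
s_i(t_*)=(-r\theta_r)^i\,\Coef_{t_{r-1}^i}\frac{\partial\mcF^\ext}{\partial t_{r-1}},\qquad 0\le i\le r-2.
$$
\end{theorem}

Besides Serre duality and base change, the computation uses two standard formulas.

The first is the Grothendieck--Riemann--Roch formula~\cite[Section~18.3]{Ful98}. Let $U\to S$ be a smooth morphism of smooth quasi-projective varieties, and let $Z\subset U$ be an effective divisor such that the induced map $f\colon Z\to S$ is finite and flat. Then, for a line bundle $E$ on~$Z$,
\begin{gather}\label{eq:GRR}
\ch(f_*E)=f_*\left(e^{c_1(E)}\,\frac{\td(T_{U/S})}{\td(\mathcal O_U(Z))}\cap[Z]\right).
\end{gather}

The second concerns the class $\kappa_d$ on $\oM_{0,n+1}$, which is the pushforward of $c_1(\olog)^{d+1}$ from the universal curve. Let $n\ge 3$, let $\phi\colon\oM_{0,n+1}\to\oM_{0,n}$ forget the point $p_n$, and let $\psi_n$ be the cotangent line class at this point. Then~\cite[Section~1]{AC96}
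\begin{gather}\label{eq:kappa}
\kappa_d=\phi^*\kappa_d+\psi_n^d,\qquad\phi_*\psi_n=n-2.
\end{gather}

We begin with three lemmas, in which condition~\eqref{eq:dimension} is assumed.

\begin{lemma}\label{lemma:vanishing}
On every fiber $C$ of $\pi$, the line bundle $L\otimes\olog(-p_0)$ has $H^0=H^1=0$.
\end{lemma}

\begin{proof}
This line bundle equals $M\otimes\omega$, where $M:=L(p_1+\ldots+p_n)$. By~\eqref{eq:root},
$$
M^{\otimes r}\cong\olog\Big(\sum_{i=1}^n(r-1-\alpha_i)p_i\Big).
$$
Since $C$ is stable and $\alpha_i\le r-1$, the right-hand side has positive degree on every irreducible component. Hence $H^0(C,M^{-1})=0$, and $H^1(C,M\otimes\omega)=0$ by Serre duality.

The line bundle $\olog(-p_0)$ comes from $|C|$, so it is represented by a divisor that avoids the nodes. Its degree is $n-2$. Therefore
$$
\chi(M\otimes\omega)=\chi(L)+(n-2)=-\rk\mcW+(n-2)=0,
$$
and $H^0$ vanishes as well.
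\end{proof}

\begin{lemma}\label{lemma:character}
For $d\ge 1$ we have $\displaystyle\ch_d(\mcW^\vee)=\frac{\st^*\kappa_d}{r^d\,d!}$.
\end{lemma}

\begin{proof}
There is a surjective generically finite map from a smooth projective variety $S$ to our moduli space: take a finite cover by a scheme~\cite[Proposition~2.6]{Vis89} and resolve its singularities. The pullback to $S$ is injective on rational cohomology, so we may work with the induced family $\pi\colon\mcC\to S$. We keep the same notation.

On a stable curve of genus $0$, a section of $\olog$ is determined by its residues at the marked points, and these are arbitrary numbers with zero sum. Let $\eta$ be the section of $\olog$ over $\mcC$ with residue $1$ at each of $p_1,\ldots,p_n$ and residue $-n$ at $p_0$. Cut a fiber at a node and apply the residue theorem to the half that does not contain $p_0$. We see that the residue of $\eta$ at this node is, up to sign, the number of marked points on that half, which is not zero. So $\eta$, as a section of $\olog$, vanishes at no node and at no marked point. In particular, it is not identically zero on any component of a fiber. Its zero divisor $Z$ is therefore finite and flat over $S$, and it lies in the complement $U\subset\mcC$ of the nodes and the marked points. Note that $U$ is an ordinary variety, smooth over $S$. Put $f:=\pi|_Z$.

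Let $\mcE:=\mcL\otimes\olog$. Lemma~\ref{lemma:vanishing} gives $R\pi_*\mcE(-p_0)=0$, and hence
$$
\pi_*\mcE\cong p_0^*\mcE,\qquad R^1\pi_*\mcE=0.
$$
Since $\pi_*\mcL=0$, pushing forward the sequence $0\to\mcL\xrightarrow{\eta}\mcE\to\mcE|_Z\to 0$ yields the exact sequence
\begin{gather}\label{eq:sequence}
0\to p_0^*\mcE\to f_*(\mcE|_Z)\to\mcW^\vee\to 0.
\end{gather}
By~\eqref{eq:root}, $(p_0^*\mcE)^{\otimes r}\cong(p_0^*\olog)^{\otimes(r+1)}$, which is trivialized by the residue. So $\ch(p_0^*\mcE)=1$.

Put $K:=c_1(\olog)$. On $U$ we have $\mcL^{\otimes r}\cong\olog\cong\mathcal O_U(Z)$ and $T_{U/S}\cong\olog^{-1}$. Thus, on $U$,
$$
c_1(\mcE)=\frac Kr+K,\qquad\frac{\td(T_{U/S})}{\td(\mathcal O_U(Z))}=\frac{K}{e^K-1}\cdot\frac{1-e^{-K}}{K}=e^{-K}.
$$
From~\eqref{eq:sequence} and~\eqref{eq:GRR} we obtain
$$
1+\ch(\mcW^\vee)=f_*\big(e^{K/r}\cap[Z]\big).
$$
Finally, $Z$ is also the zero divisor of $\eta$ on the family of coarse curves, so it represents the class $K$ there. Hence $f_*(K^d\cap[Z])$ is the pushforward of $K^{d+1}$, which is the pullback of $\kappa_d$ to~$S$.
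\end{proof}

\begin{lemma}\label{lemma:correlators}
We have $\displaystyle\Big\langle\tau_{-1}\prod_{i=1}^n\tau_{\alpha_i}\Big\rangle^{\rspin}=\frac{(n-2)!}{(-r)^{n-2}}$.
\end{lemma}

\begin{proof}
By Newton's identities, $c(\mcW)=\exp\big(-\sum_{d\ge 1}(d-1)!\,\ch_d(\mcW^\vee)\big)$. So Lemma~\ref{lemma:character} says that $c(\mcW)=\st^*\gamma_n$, where
$$
\gamma_n:=\exp\Big(-\sum_{d\ge 1}\frac{\kappa_d}{d\,r^d}\Big)\in H^*(\oM_{0,n+1}).
$$
Since $\rk\mcW=n-2$ and $\deg\st=\frac1r$, the correlator equals $\int_{\oM_{0,n+1}}\gamma_n$. For $n=2$ this is $1$. For $n\ge 3$, formulas~\eqref{eq:kappa} give $\gamma_n=\big(1-\frac{\psi_n}{r}\big)\phi^*\gamma_{n-1}$ and then
$$
\int_{\oM_{0,n+1}}\gamma_n=-\frac{n-2}{r}\int_{\oM_{0,n}}\gamma_{n-1}.
$$
The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Condition~\eqref{eq:dimension} and Lemma~\ref{lemma:correlators}, with $n=m+1$ and $\alpha_n=r-1$, give
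$$
\frac{\partial\mcF^\ext}{\partial t_{r-1}}=\sum_{m\ge 1}\frac{1}{m(-r)^{m-1}}\sum_{\substack{0\le\alpha_1,\ldots,\alpha_m\le r-1\\ \sum(r-\alpha_i)=r}}t_{\alpha_1}\cdots t_{\alpha_m}.
$$
Set $T^r:=-ry$. Then the substitution in~\eqref{eq:main} reads $t_\alpha=\theta_r^{r-\alpha}T^{\alpha+1}$ for all $0\le\alpha\le r-1$. As $\theta_r^r=-1$, each monomial above becomes $-T^{\alpha_1+1}\cdots T^{\alpha_m+1}$. So the left-hand side of~\eqref{eq:main} is
$$
-r\,\Coef_{k^{-r}}\log\Big(1+\frac1r\sum_{\alpha=0}^{r-1}T^{\alpha+1}k^{\alpha-r}\Big).
$$
By~\eqref{eq:inverse}, the argument of the logarithm is $\frac{x(k)-y}{k}+O(k^{-r-1})$, and the error term does not affect the coefficient of $k^{-r}$. We differentiate the logarithm and then change the variable in the formal residue from $k$ to $x$, using $k^r=W_s(x)$:
\begin{align*}
-r\,\Coef_{k^{-r}}\log\frac{x(k)-y}{k}&=\Coef_{k^{-1}}\Big(k^r\frac{d}{dk}\log\frac{x(k)-y}{k}\Big)\\
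&=\Coef_{k^{-1}}\frac{k^r\,x'(k)}{x(k)-y}=\Coef_{x^{-1}}\Big(W_s(x)\sum_{j\ge 0}\frac{y^j}{x^{j+1}}\Big)=W_s(y).
\end{align*}
This proves~\eqref{eq:main}. Comparing the coefficients of $y^i$ gives the formula for $s_i(t_*)$.
\end{proof}

\begin{thebibliography}{JKV01b}

\bibitem[AC96]{AC96} E.~Arbarello, M.~Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. 5 (1996), 705--749.

\bibitem[BB21]{BB21} A.~Basalaev, A.~Buryak, \emph{Open Saito theory for $A$ and $D$ singularities}, Int. Math. Res. Not. (2021), arXiv:1909.00598.

\bibitem[BRR26]{BRR26} G.~Borot, S.~Ragni, P.~Rossi, \emph{Reconstruction of F-cohomological field theories on moduli of compact type}, arXiv:2604.07270.

\bibitem[Bur20]{Bur20} A.~Buryak, \emph{Extended $r$-spin theory and the mirror symmetry for the $A_{r-1}$-singularity}, Mosc. Math. J. 20 (2020), 475--493, arXiv:1802.07075.

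\bibitem[BCT19]{BCT19} A.~Buryak, E.~Clader, R.~J.~Tessler, \emph{Closed extended $r$-spin theory and the Gelfand--Dickey wave function}, J. Geom. Phys. 137 (2019), 132--153, arXiv:1710.04829.

\bibitem[BCT24]{BCT24} A.~Buryak, E.~Clader, R.~J.~Tessler, \emph{Open $r$-spin theory II: The analogue of Witten's conjecture for $r$-spin disks}, J. Differential Geom. 128 (2024), arXiv:1809.02536.

\bibitem[Chi08a]{Chi08a} A.~Chiodo, \emph{Stable twisted curves and their $r$-spin structures}, Ann. Inst. Fourier 58 (2008), 1635--1689.

\bibitem[Chi08b]{Chi08b} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008), 1461--1496.

\bibitem[Fab03]{Fab03} G.~Faber, \emph{\"Uber polynomische Entwickelungen}, Math. Ann. 57 (1903), 389--408.

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, second edition, Springer, Berlin, 1998.

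\bibitem[GLN23]{GLN23} A.~Giacchetto, D.~Lewa\'nski, P.~Norbury, \emph{An intersection-theoretic proof of the Harer--Zagier formula}, Algebr. Geom. 10 (2023), arXiv:2112.11137.

\bibitem[GKT24]{GKT24} M.~Gross, T.~L.~Kelly, R.~J.~Tessler, \emph{Mirror symmetry for open $r$-spin invariants}, Pure Appl. Math. Q. 20 (2024), arXiv:2203.02423.

\bibitem[JKV01a]{JKV01a} T.~J.~Jarvis, T.~Kimura, A.~Vaintrob, \emph{Moduli spaces of higher spin curves and integrable hierarchies}, Compos. Math. 126 (2001), 157--212.

\bibitem[JKV01b]{JKV01b} T.~J.~Jarvis, T.~Kimura, A.~Vaintrob, \emph{Gravitational descendants and the moduli space of higher spin curves}, Contemp. Math. 276 (2001), 167--177.

\bibitem[Vis89]{Vis89} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989), 613--670.

\end{thebibliography}

\end{document}
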